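% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes

\def\RR{\Bbb{R}}
\def\ZZ{\Bbb{Z}}
\def\PP{\Bbb{P}}
\def\OO{\Cal{O}}
\def\Spec{\operatorname{Spec}}
\def\rank{\operatorname{rk}}
\def\ac#1#2{\widehat{c}_{#1}(#2)}
\def\achow{\widehat{\operatorname{CH}}}
\def\adeg{\widehat{\operatorname{deg}}}
\def\poscone{\widehat{C}_{++}}

\topmatter
\title
Arithmetic Bogomolov unstability \\ via the Harder-Narasimhan filtration
\endtitle
\abstract
We give a short proof of Moriwaki's unstability theorem for torsion free
Hermitian sheaves on an arithmetic surface. One summation by parts replaces
the finiteness theorem, the duality of cones and the induction on the rank
in the original proof. The destabilizing subsheaf is found in the
Harder-Narasimhan filtration of the generic fiber, and it can be chosen to
satisfy Naumann's quantitative bound.
\endabstract
\endtopmatter

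\document

\head 0. Introduction \endhead

By a theorem of Bogomolov \cite{Bo}, a vector bundle of rank $r$ on a complex
projective surface with $(r-1)c_1^2 > 2rc_2$ has a subsheaf whose slope
difference lies in the positive cone. Moriwaki \cite{Mo2} established the
same statement on arithmetic surfaces. The aim of this note is a direct
proof of his theorem.

Throughout, $K$ is a number field with ring of integers $O_K$, and
$f : X \to \Spec(O_K)$ is a regular arithmetic surface with $f_*\OO_X = O_K$.
For $x, y \in \achow^1(X)_{\RR}$, we abbreviate the real number
$\adeg(x \cdot y)$ to $xy$, and we write $\deg_K(x)$ for the degree of $x$
on the generic fiber $X_K$. The {\it positive cone} is
$$
\poscone(X) = \{ x \in \achow^1(X)_{\RR} \mid x^2 > 0, \ \deg_K(x) > 0 \}.
$$
Subsheaves and quotients of a Hermitian sheaf always carry the induced
metrics, which we omit from the notation. For a torsion free Hermitian sheaf
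$E$ of rank $r \geq 1$ and a non-zero saturated subsheaf $F$, put
$$
D(E) = \adeg\left( (r-1)\ac{1}{E}^2 - 2r\,\ac{2}{E} \right),
\qquad
\xi(F, E) = \frac{\ac{1}{F}}{\rank F} - \frac{\ac{1}{E}}{r}.
$$
Let $0 = E_0 \subset E_1 \subset \cdots \subset E_n = E$ be the saturated
subsheaves whose generic fibers form the Harder-Narasimhan filtration of
$E_K$ (see \S1.2).

\proclaim{Theorem A}
Let $E$ be a torsion free Hermitian sheaf on $X$ with $D(E) > 0$. Then $E$
has a non-zero saturated subsheaf $F$ with $\xi(F, E) \in \poscone(X)$.
In fact, one can take $F = E_i$ for some $0 < i < n$.
\endproclaim

The first assertion is \cite{Mo2, Theorem A}. The second confines $F$ to a
list of at most $r-1$ subsheaves, and this list does not depend on the
metric. As in \cite{Mo2}, the theorem has the following consequence.

\proclaim{Corollary B}
Let $A \in \achow^1(X)_{\RR}$ satisfy $Ax > 0$ for every $x \in \poscone(X)$.
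If $A\,\xi(F, E) \leq 0$ for every non-zero saturated subsheaf $F$ of $E$,
then $D(E) \leq 0$.
\endproclaim

A few more lines give Naumann's sharpening \cite{Na, Theorem 1}, again with
a subsheaf from the list.

\proclaim{Proposition C}
In Theorem~A, the index $i$ can be chosen so that, in addition,
$$
\xi(E_i, E)^2 \geq \frac{D(E)}{r^2(r-1)}.
$$
\endproclaim

We use three earlier results of Arakelov theory, stated in \S1.1 and not
reproved here. They are the Hodge index theorem, the behavior of
$\widehat{c}_2$ in an exact sequence, and the inequality of \cite{Mo1} for
bundles with semistable generic fiber. The proof in \cite{Mo2} starts from
the same three. The last one shows that $D(E) > 0$ forces the existence of
a subsheaf with $\deg_K \xi(F, E) > 0$. The problem solved in \cite{Mo2} is
to achieve $\xi(F, E)^2 > 0$ as well. For this, Moriwaki derives a finiteness
theorem for saturated subsheaves from Northcott's theorem and proves a duality
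between two cones. Inside an induction on the rank, he then modifies $F$
repeatedly, and finiteness makes the process stop. Naumann's proof assumes
Moriwaki's theorem and adds a second induction. None of these steps occurs
below, and no result of \cite{Mo2} or \cite{Na} is used.

It is a standard device in the geometric case to apply Bogomolov's inequality
to the Harder-Narasimhan quotients and then invoke the Hodge index theorem.
Langer \cite{La}, for instance, bounds the discriminant in terms of the
extremal slopes in this way. The point here is to apply the index theorem to
the differences of consecutive classes $\xi(E_i, E)$, {\it each rescaled to
have degree one}. This bounds $D(E)$ by a positive combination of the numbers
$\xi(E_i, E)^2$. The algebra involved is a vector-valued form of the classical
discrete Picone identity from Sturm theory. Lorentzian inequalities along a
Harder-Narasimhan filtration are also used, for a different problem, by
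M\"akel\"a \cite{Ma}.

The quoted results and the filtration are recalled in \S1. An elementary
inequality for quadratic forms is proved in \S2, and the three statements
above are deduced from it in \S3.

\head 1. Preliminaries \endhead

\subhead 1.1. Arithmetic Chern classes \endsubhead
For a non-zero torsion free Hermitian sheaf $G$ on $X$, set
$s(G) = \adeg( \ac{1}{G}^2 - 2\,\ac{2}{G} )$, so that
$$
\frac{D(G)}{\rank G} = s(G) - \frac{\ac{1}{G}^2}{\rank G}.
$$

\medskip
(1.1.1) {\it Hodge index theorem} (\cite{Fa}, \cite{Hr}, \cite{Mo3}).
If $x \in \achow^1(X)_{\RR}$ and $\deg_K(x) = 0$, then $x^2 \leq 0$.

\medskip
(1.1.2) {\it Exact sequences} (\cite{Mo1, Proposition 7.3}).
Let $0 \to S \to G \to Q \to 0$ be an exact sequence of torsion free
Hermitian sheaves, where $S$ and $Q$ have the metrics induced by $G$. Then
$\ac{1}{G} = \ac{1}{S} + \ac{1}{Q}$ and
$\adeg\,\ac{2}{G} \geq \adeg\,\ac{2}{S \oplus Q}$. In view of
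$\ac{2}{S \oplus Q} = \ac{2}{S} + \ac{2}{Q} + \ac{1}{S} \cdot \ac{1}{Q}$,
the inequality reads
$$
s(G) \leq s(S) + s(Q).
$$

\medskip
(1.1.3) {\it Semistable generic fiber} (\cite{Mo1, Main Theorem}).
If $G$ is a Hermitian vector bundle and $G_{\overline{K}}$ is semistable,
then $D(G) \leq 0$, that is,
$$
s(G) \leq \frac{\ac{1}{G}^2}{\rank G}.
$$
This remains true when $G$ is only torsion free. Indeed, $G^{\vee\vee}$ is
locally free because $X$ is regular of dimension two. It has the same generic
fiber and the same $\widehat{c}_1$ as $G$, and
$s(G) = s(G^{\vee\vee}) - 2\log\#(G^{\vee\vee}/G) \leq s(G^{\vee\vee})$.

\subhead 1.2. Harder-Narasimhan filtration \endsubhead
Let $E$ be a non-zero torsion free sheaf on $X$. The vector bundle $E_K$ on
the smooth projective curve $X_K$ has a unique filtration by subbundles
$0 = W_0 \subsetneq \cdots \subsetneq W_n = E_K$ whose successive quotients
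are semistable with strictly decreasing slopes $\mu = \deg/\rank$. These
quotients stay semistable over $\overline{K}$
\cite{HL, Theorems 1.3.4 and 1.3.7}.

Let $E_i \subset E$ consist of the local sections whose restriction to $X_K$
lies in $W_i$. It is a coherent subsheaf with generic fiber $W_i$. It is
saturated, since $E/E_i$ embeds in the direct image of the vector bundle
$E_K/W_i$ under $X_K \to X$. Hence each $G_i = E_i/E_{i-1}$ is torsion free,
each $(G_i)_{\overline{K}}$ is semistable, and
$$
\mu((G_1)_K) > \mu((G_2)_K) > \cdots > \mu((G_n)_K).
\tag 1.2.1
$$
When $E$ is Hermitian, we restrict its metric to $E_i$ and give $G_i$ the
quotient metric from $E_i$.

\head 2. An inequality for concave polygons \endhead

Let $V$ be a real vector space with a symmetric bilinear form
$(x, y) \mapsto xy$ and a linear form $d : V \to \RR$. Assume that
$x^2 \leq 0$ whenever $d(x) = 0$.

\proclaim{Lemma 2.1}
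Let $y_0, \ldots, y_n \in V$ with $y_0 = y_n = 0$, and let
$r_1, \ldots, r_n$ be positive real numbers. Suppose that the numbers
$m_i = d(y_i - y_{i-1})/r_i$ satisfy $m_1 > \cdots > m_n$. Then $d(y_i) > 0$
for $0 < i < n$, and
$$
\sum_{i=1}^{n} \frac{(y_i - y_{i-1})^2}{r_i} \leq
\sum_{i=1}^{n-1} \frac{m_i - m_{i+1}}{d(y_i)} \, y_i^2 .
$$
\endproclaim

\demo{Proof}
Put $p_i = d(y_i)$, so that
$p_i = \sum_{j \leq i} r_j m_j = -\sum_{j > i} r_j m_j$.
For $0 < i < n$, the first expression is positive if $m_i > 0$, and the
second is positive if $m_i \leq 0$. Thus $p_i > 0$.

Put $q_i = y_i^2/p_i$ for $0 < i < n$, and $q_0 = q_n = 0$. We claim that
$$
(y_i - y_{i-1})^2 \leq (p_i - p_{i-1})(q_i - q_{i-1})
\qquad (1 \leq i \leq n).
\tag 2.1.1
$$
For $i = 1$ and $i = n$ the two sides are equal, because $y_0 = y_n = 0$.
For $1 < i < n$, expanding the products gives
$$
(y_i - y_{i-1})^2 - (p_i - p_{i-1})(q_i - q_{i-1}) =
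p_i \, p_{i-1} \left( \frac{y_i}{p_i} - \frac{y_{i-1}}{p_{i-1}} \right)^2 .
$$
The vector in the last bracket lies in the kernel of $d$, so its square is at
most $0$. This proves (2.1.1). Dividing by $r_i$ and summing by parts, we get
$$
\sum_{i=1}^{n} \frac{(y_i - y_{i-1})^2}{r_i} \leq
\sum_{i=1}^{n} m_i (q_i - q_{i-1}) =
\sum_{i=1}^{n-1} (m_i - m_{i+1}) \, q_i ,
$$
as required.
\qed
\enddemo

\head 3. Proof of the unstability theorem (Theorem A) \endhead

Take $E_i$ and $G_i$ as in \S1.2, and set
$$
r_i = \rank G_i, \qquad R_i = \rank E_i, \qquad
y_i = \ac{1}{E_i} - \frac{R_i}{r} \, \ac{1}{E}.
$$
Then $y_0 = y_n = 0$, and $y_i = R_i \, \xi(E_i, E)$ for $i > 0$.
Additivity of $\widehat{c}_1$ gives
$$
y_i - y_{i-1} = \ac{1}{G_i} - \frac{r_i}{r} \, \ac{1}{E}.
$$
By (1.1.2) for the sequences $0 \to E_{i-1} \to E_i \to G_i \to 0$, we have
$s(E) \leq \sum_i s(G_i)$. Applying (1.1.3) to each $G_i$, we obtain
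$$
\frac{D(E)}{r} \leq
\sum_{i=1}^{n} \frac{\ac{1}{G_i}^2}{r_i} - \frac{\ac{1}{E}^2}{r}
= \sum_{i=1}^{n} \frac{(y_i - y_{i-1})^2}{r_i}.
\tag 3.1
$$
To check the equality, expand the right side and use
$\sum_i \ac{1}{G_i} = \ac{1}{E}$ and $\sum_i r_i = r$.

By (1.1.1), the space $V = \achow^1(X)_{\RR}$ with $d = \deg_K$ satisfies the
assumption of \S2. The numbers $m_i = \mu((G_i)_K) - \mu(E_K)$ decrease
strictly by (1.2.1). So Lemma~2.1 shows that $\deg_K(y_i) > 0$ for
$0 < i < n$, and that
$$
0 < \frac{D(E)}{r} \leq
\sum_{i=1}^{n-1} \frac{m_i - m_{i+1}}{\deg_K(y_i)} \, y_i^2 .
$$
The sum is therefore not empty. Its coefficients are positive, so
$y_i^2 > 0$ for some $0 < i < n$. For this $i$, the class
$\xi(E_i, E) = y_i/R_i$ belongs to $\poscone(X)$.
\qed

\remark{Remark 3.2}
One cannot always take $i = 1$. On $X = \PP^1_{\ZZ}$, let $H$ be $\OO(1)$
with the Fubini-Study metric rescaled so that $\ac{1}{H}^2 = 0$. Let $B$ be
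$\OO_X$ with the constant metric for which $\ac{1}{H}\,\ac{1}{B} = 1$; note
that $\ac{1}{B}^2 = 0$. The orthogonal sum
$E = H \oplus B \oplus (H \otimes B)^{-1}$ has $D(E) = 6$, $E_1 = H$ and
$E_2 = H \oplus B$. Here $\xi(E_1, E)^2 = 0$ and $\xi(E_2, E)^2 = 1/2$.
\endremark

\subhead 3.3. Proof of Corollary B \endsubhead
If $D(E)$ were positive, the subsheaf $F$ given by Theorem~A would satisfy
$A\,\xi(F, E) > 0$, contrary to the hypothesis.
\qed

\subhead 3.4. Proof of Proposition C \endsubhead
Keep the notation above, and define $t > 0$ by
$t^2 = \max_{0 < i < n} \xi(E_i, E)^2$. For an index attaining the maximum we
have $\xi(E_i, E) \in \poscone(X)$, so it remains to bound $t^2$ from below.

Equip $V \oplus \RR$ with the bilinear form $(x, a)(y, b) = xy - ab$ and the
linear form $d(x, a) = \deg_K(x)$. The assumption of \S2 still holds. Put
$z_i = (y_i, tR_i)$ for $0 \leq i < n$, and $z_n = 0$. These vectors have the
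same slopes $m_i$ as before, and
$z_i^2 = R_i^2 (\xi(E_i, E)^2 - t^2) \leq 0$ for $0 < i < n$. By Lemma~2.1,
$$
0 \geq \sum_{i=1}^{n} \frac{(z_i - z_{i-1})^2}{r_i} =
\sum_{i=1}^{n} \frac{(y_i - y_{i-1})^2}{r_i}
- t^2 \left( R_{n-1} + \frac{R_{n-1}^2}{r_n} \right).
$$
The last bracket equals $rR_{n-1}/r_n$, which is at most $r(r-1)$.
Together with (3.1), this gives $D(E)/r \leq r(r-1)\,t^2$.
\qed

\Refs
\widestnumber\key{Mo3}

\ref\key Bo \by F. A. Bogomolov
\paper Holomorphic tensors and vector bundles on projective varieties
\jour Math. USSR-Izv. \vol 13 \yr 1979 \pages 499--555 \endref

\ref\key Fa \by G. Faltings
\paper Calculus on arithmetic surfaces
\jour Ann. of Math. \vol 119 \yr 1984 \pages 387--424 \endref

\ref\key Hr \by P. Hriljac
\paper Heights and Arakelov's intersection theory
\jour Amer. J. Math. \vol 107 \yr 1985 \pages 23--38 \endref

\ref\key HL \by D. Huybrechts and M. Lehn
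\book The geometry of moduli spaces of sheaves
\bookinfo 2nd edition \publ Cambridge University Press \yr 2010 \endref

\ref\key La \by A. Langer
\paper Semistable sheaves in positive characteristic
\jour Ann. of Math. \vol 159 \yr 2004 \pages 251--276 \endref

\ref\key Ma \by A. M\"akel\"a
\paper Negative effective divisors and Bridgeland stability of line bundles
on surfaces
\paperinfo arXiv:2608.26080 \yr 2026 \endref

\ref\key Mo1 \by A. Moriwaki
\paper Inequality of Bogomolov-Gieseker type on arithmetic surfaces
\jour Duke Math. J. \vol 74 \yr 1994 \pages 713--761
\finalinfo arXiv:alg-geom/9305005 \endref

\ref\key Mo2 \bysame
\paper Bogomolov unstability on arithmetic surfaces
\jour Math. Res. Lett. \vol 1 \yr 1994 \pages 601--611
\finalinfo arXiv:alg-geom/9404003 \endref

\ref\key Mo3 \bysame
\paper Hodge index theorem for arithmetic cycles of codimension one
\jour Math. Res. Lett. \vol 3 \yr 1996 \pages 173--183 \endref

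\ref\key Na \by N. Naumann
\paper A quantitative sharpening of Moriwaki's arithmetic Bogomolov inequality
\paperinfo arXiv:math/0508641 \yr 2005 \endref

\endRefs
\enddocument
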